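\documentclass[11pt,twoside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Cy}{\mathcal{C}}

\begin{document}

\title{\textbf{A short proof of Liouville theorems for\\ conformal $Q$-curvature equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the equation
\[
(-\Delta)^\sigma u=K(x)u^{\frac{n+2\sigma}{n-2\sigma}}\quad\text{in }\R^n
\]
has no positive solution if $K$ is nonconstant, nonnegative, nondecreasing along rays and bounded away from zero near infinity. The proof works for every real $\sigma\in(0,n/2)$. The result contains both the radial and the nonradial Liouville theorem of Xu and Yang, and it covers the non-integer orders $\sigma>1$, which they left open for nonradial $K$. Blow-up analysis, classification theorems and Pohozaev identities are all replaced by one comparison with a truncated cosine. We also recover their theorems for nonpositive and sign-changing $K$.
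\end{abstract}

\section{Introduction}

Let $n\ge2$ and $0<\sigma<n/2$, and write $\tau=\frac{n+2\sigma}{n-2\sigma}$. The conformal metric $u^{\frac4{n-2\sigma}}|dx|^2$ has $Q$-curvature $K$ of order $2\sigma$ exactly when
\begin{equation}\label{pde}
(-\Delta)^\sigma u=K(x)u^\tau\quad\text{in }\R^n .
\end{equation}
For $\sigma=1$ this is the prescribed scalar curvature equation. The conformally covariant operators behind the other orders come from \cite{GJMS,GZ}, and we refer to \cite{JLX} for the existence theory.

We use the same notion of solution as Xu-Yang \cite{XY}. Let $\mathcal L_\sigma(\R^n)$ be the space of functions that are integrable against $(1+|x|)^{-n-2\sigma}$. A nonnegative $u\in\mathcal L_\sigma(\R^n)$ is a distributional solution of \eqref{pde} if $Ku^\tau$ is locally integrable and
\[
\int_{\R^n}u\,(-\Delta)^\sigma\varphi=\int_{\R^n}Ku^\tau\varphi\quad\text{for all }\varphi\in C_c^\infty(\R^n).
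\]
If $K$ is nonconstant and monotone along rays, the Kazdan-Warner identity excludes positive solutions that decay like $|x|^{2\sigma-n}$. The main theorem makes no decay assumption.

\begin{theorem}\label{thm:main}
Let $K\in C(\R^n)$ be nonconstant, nonnegative and nondecreasing along every ray from the origin, with $\liminf_{|x|\to\infty}K(x)>0$. Then for every $0<\sigma<n/2$, the only nonnegative distributional solution $u\in\mathcal L_\sigma(\R^n)\cap C(\R^n)$ of \eqref{pde} is $u\equiv0$.
\end{theorem}

For radial $K$ the condition at infinity follows from the other hypotheses, so Theorem \ref{thm:main} contains \cite[Theorem 1.1]{XY}. It also contains \cite[Theorem 1.2]{XY}, which assumes in addition that $K$ is $C^1$, that $K$ has a limit $K(\infty)\in(0,+\infty]$, and that $\sigma$ is an integer or lies in $(0,1)$. The remaining orders are left open in \cite[Remark 1.1]{XY}.

For $\sigma=1$, the radial case is due to Ding-Ni \cite{DN} for radial solutions and to Bianchi \cite{B} in general, and the nonradial case with finite $K(\infty)$ is due to Lin \cite{Lin}. Lin shows that $|x|^{\frac{n-2}2}u$ increases along rays, identifies its limit through the classification of singular solutions \cite{CGS}, and concludes with a Pohozaev identity. Xu-Yang \cite{XY} treat radial $K$ by two moving plane arguments and a lemma of Bianchi. For nonradial $K$ they follow Lin's outline. They bound $|x|^{\frac{n-2\sigma}2}u$ by blow-up analysis and the classification of entire solutions, and find its limit from the symmetry of singular solutions. They then evaluate the Pohozaev integral, by a recursion for integer $\sigma$ and by hypergeometric functions for $\sigma<1$.

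We keep two steps of that scheme, with short self-contained proofs: the integral representation and the monotonicity of $w=|x|^{\frac{n-2\sigma}2}u$. The new point is that the limit $W$ of $w$ along rays never has to be identified, or even shown to be bounded. The relative gap $g=1-w/W$ is positive and tends to zero along almost every ray. On the other hand, $g$ dominates an average of $1-(1-g)^\tau$ whose weight is even in the logarithmic radial variable. Since $\tau>1$, this amplifies small values of $g$, so any multiple of a wide cosine bump lying under $g$ can be replaced by a larger one. Taking the largest multiple gives a contradiction.

This mechanism is borrowed from the hair-trigger effect for monostable equations; see Aronson-Weinberger \cite{AW} and, for integral equations, Diekmann \cite{D1,D2}. Compactly supported trigonometric subsolutions are classical there, and so is raising a subsolution until it touches a solution (see, for example, \cite{CDM}). Our contribution is to apply these devices to $1-w/W$.

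The two retained steps also give the other two theorems of \cite{XY}. In both, we assume that
\begin{equation}\label{lower}
|K(x)|\ge c|x|^\alpha\quad\text{for }|x|\ge R_0,\qquad\text{for some }c>0,\ R_0\ge1,\ \alpha>-2\sigma .
\end{equation}

\begin{theorem}\label{thm:neg}
Let $K\le0$ satisfy \eqref{lower}. Then the only nonnegative distributional solution $u\in\mathcal L_\sigma(\R^n)\cap C(\R^n)$ of \eqref{pde} is $u\equiv0$.
\end{theorem}

This is \cite[Theorem 1.3]{XY}. The case $\sigma=1$ goes back to Ni \cite{Ni}.

\begin{theorem}\label{thm:sign}
Let $K\in C(\R^n)$ satisfy \eqref{lower}. Assume that in the unit ball $B_1$ it is nonnegative and nonincreasing along every ray from the origin, and that $K\le0$ outside $B_1$. Then the only nonnegative distributional solution $u\in\mathcal L_\sigma(\R^n)\cap C(\R^n)$ of \eqref{pde} is $u\equiv0$.
\end{theorem}

For $K$ radial and positive in $B_1$ this is \cite[Theorem 1.4]{XY}, which builds on Chen-Li \cite{CL} and Chen-Li-Zhang \cite{CLZ}.

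Section \ref{S2} contains the integral representation and the proof of Theorem \ref{thm:neg}. Section \ref{S3} establishes the monotonicity along rays. Theorem \ref{thm:main} is proved in Section \ref{S4} and Theorem \ref{thm:sign} in Section \ref{S5}.

\section{Integral representation of solutions}\label{S2}

We use two standard facts about $(-\Delta)^\sigma$, the Fourier multiplier with symbol $|\xi|^{2\sigma}$. First, for a suitable $c_{n,\sigma}>0$, the function $\Gamma(x)=c_{n,\sigma}|x|^{2\sigma-n}$ has Fourier transform $|\xi|^{-2\sigma}$. Second, off the diagonal the kernel of $(-\Delta)^\sigma$ is a multiple of $|x-y|^{-n-2\sigma}$ (zero if $\sigma$ is an integer). In particular,
\begin{equation}\label{tail}
(-\Delta)^\sigma h(x)=O(|x|^{-n-2\sigma})\quad\text{as }|x|\to\infty,\quad\text{if $h\in L^1$ has compact support.}
\end{equation}

The next proposition is a case of the representation theorem in \cite[Section 2]{XY}. Step 1 below is a version, for averages over balls, of the bootstrap used there and in \cite{AGHW,Y}. Step 2 uses a smoothed fundamental solution, as in Silvestre \cite{S}.

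\begin{proposition}\label{prop:rep}
Let $K$ satisfy \eqref{lower} and have one sign outside $B_{R_0}$. Let $u\in\mathcal L_\sigma(\R^n)\cap C(\R^n)$ be a nonnegative distributional solution of \eqref{pde}. Then
\begin{equation}\label{ie}
u(x)=\int_{\R^n}\Gamma(x-y)K(y)u^\tau(y)\,dy,
\end{equation}
with an absolutely convergent integral, for almost every $x$, and for every $x$ if $K$ is continuous.
\end{proposition}

\begin{proof}
Decreasing $\alpha$, we may assume $-2\sigma<\alpha\le0$. Put $f=Ku^\tau$ and
\[
\rho(x)=(1+|x|)^{-n-2\sigma},\qquad M(R)=R^{-n}\int_{\R^n}u(x)\rho(x/R)\,dx\quad(R\ge R_0).
\]
Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$, and let $\eta_R=\eta(\cdot/R)$.

\medskip
\noindent{\it Step 1. $M(R)=O(R^{-\beta})$ for some $\beta>0$.}

By \eqref{tail}, $|(-\Delta)^\sigma\eta|\le C\rho$. Since $f$ has one sign outside $B_{R_0}$, testing with $\eta_R$ gives
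\begin{equation}\label{test}
\int_{B_R}|f|\le2\int_{B_{R_0}}|f|+\Big|\int_{\R^n}f\eta_R\Big|\le C+CR^{n-2\sigma}M(R).
\end{equation}
Suppose that $M(R)=O(R^\gamma)$ with $0\le\gamma\le2\sigma$. This is true for $\gamma=2\sigma$, because $u\in\mathcal L_\sigma(\R^n)$. By H\"older's inequality, \eqref{lower} and \eqref{test},
\[
R^{-n}\int_{B_R}u\le CR^{-n}+C\Big(R^{-n-\alpha}\int_{B_R}|f|\Big)^{1/\tau}\le CR^{\gamma'},\qquad\gamma'=\frac{\gamma-2\sigma-\alpha}{\tau}\in(-n,2\sigma).
\]
Summing over dyadic annuli, we get $M(R)\le C\sum_{j\ge0}2^{-2\sigma j}(2^jR)^{\gamma'}=O(R^{\gamma'})$. As $\gamma'\le\gamma-(2\sigma+\alpha)/\tau$, finitely many repetitions make the exponent negative. (Two suffice when $\alpha=0$.)

Now \eqref{test} and another dyadic sum give $\int|f(y)|(1+|y|)^{2\sigma-n}\,dy<\infty$. Hence $\Gamma*|f|$ is finite almost everywhere, and everywhere if $K$ is continuous.

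\medskip
\noindent{\it Step 2. \eqref{ie} holds wherever $\Gamma*|f|$ is finite.}

Let $\Psi=(1-\eta)\Gamma$ and $\phi=(-\Delta)^\sigma\Psi=\delta_0-(-\Delta)^\sigma(\eta\Gamma)$. The function $\hat\phi=|\xi|^{2\sigma}\hat\Psi=1-|\xi|^{2\sigma}\widehat{\eta\Gamma}$ is continuous. It decays rapidly, since $\Delta^N\Psi\in L^1$ for all integers $N>\sigma$. So $\phi$ is bounded, and by \eqref{tail},
\[
|\phi|\le C\rho,\qquad\int_{\R^n}\phi=\hat\phi(0)=1 .
\]
Put $\phi_r=r^{-n}\phi(\cdot/r)$. The function $(\eta_R-\eta_\varepsilon)\Gamma$ belongs to $C_c^\infty(\R^n)$, and by scaling $(-\Delta)^\sigma$ maps it to $\phi_\varepsilon-\phi_R$. Testing with it, centered at $x$, we obtain
\[
u*\phi_\varepsilon(x)-u*\phi_R(x)=\int_{\R^n}\big((\eta_R-\eta_\varepsilon)\Gamma\big)(x-y)f(y)\,dy .
\]
Let $\varepsilon\to0$ and $R\to\infty$. Then $u*\phi_\varepsilon(x)\to u(x)$, because $u\in\mathcal L_\sigma(\R^n)\cap C(\R^n)$ and $|\phi_\varepsilon(z)|\le C\varepsilon^{2\sigma}|z|^{-n-2\sigma}$. By Step 1, $|u*\phi_R(x)|\le C(x)M(R)\to0$. The right-hand side tends to $\Gamma*f(x)$ by dominated convergence.
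\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
By \eqref{ie}, $u\le0$ almost everywhere. Hence $u\equiv0$.
\end{proof}

\section{Monotonicity along rays}\label{S3}

We pass to the cylinder $\Cy=\R\times\Sp$, as in \cite{JX}. Set
\[
a=\frac{n-2\sigma}2,\qquad w(t,\theta)=e^{at}u(e^t\theta),\qquad k(t,\theta)=K(e^t\theta).
\]
Since $|e^t\theta-e^s\omega|^2=e^{t+s}\big(4\sinh^2\frac{t-s}2+|\theta-\omega|^2\big)$ and $a(\tau+1)=n$, equation \eqref{ie} becomes
\begin{equation}\label{cyl}
w=T(kw^\tau),\qquad Th(t,\theta)=\int_{\Sp}\int_\R J(s,\theta,\omega)\,h(t-s,\omega)\,ds\,d\omega,
\end{equation}
where
\[
J(s,\theta,\omega)=c_{n,\sigma}\Big(4\sinh^2\frac s2+|\theta-\omega|^2\Big)^{-a}.
\]
By a solution of \eqref{cyl} we mean a continuous $w\ge0$ for which the integral converges absolutely and the equation holds at every point.

The kernel is even in $s$ and strictly decreasing in $|s|$. It decays exponentially, and its singularity has order $n-2\sigma$ on the $n$-dimensional manifold $\Cy$. So $J(\cdot,\theta,\cdot)\in L^{n/(n-\sigma)}(\Cy)$, with norm $C_0$ independent of $\theta$, and H\"older's inequality gives
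\begin{equation}\label{holder}
\sup_\Cy|Th|\le C_0\|h\|_{L^q(\Cy)},\qquad q=n/\sigma .
\end{equation}

The following lemma is the method of moving spheres in integral form \cite{CLO,Li}, with the center fixed as in \cite{Lin,DQ,XY}. On the cylinder the spheres become planes; this form of the method also appears in \cite[Section 5.1]{LLZ}. We continue the planes by a small-set argument in the spirit of \cite{BN}. Theorem \ref{thm:main} needs only the case $t_0=-\infty$.

\begin{lemma}\label{lem:mono}
Let $-\infty\le t_0<\infty$. Let $k\in C(\Cy)$ be nonpositive for $t\le t_0$, and nonnegative and nondecreasing in $t$ for $t>t_0$. Assume that $k$ is not a function of $\theta$ alone. If $w\not\equiv0$ solves \eqref{cyl} and $w=O(e^{at})$ as $t\to-\infty$, then $w$ is strictly increasing in $t$ on $(t_0,\infty)$.
\end{lemma}

\begin{proof}
Let $f=kw^\tau$ and $V=\tau k_+w^{\tau-1}$, where $k_+=\max\{k,0\}$. For $\lambda>t_0$, write $h_\lambda(t,\theta)=h(2\lambda-t,\theta)$ for any function $h$, and set
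\[
\Sigma_\lambda=\{t<\lambda\},\qquad D_\lambda=\Sigma_\lambda\cap\{w>w_\lambda\}.
\]
Since $V=O(e^{2\sigma t})$ as $t\to-\infty$ and $V=0$ for $t\le t_0$, the norm $\|V\|_{L^q(\Sigma_\lambda)}$ is finite and tends to $0$ as $\lambda\downarrow t_0$. Splitting the integral in \eqref{cyl} along the plane, we find that in $\Sigma_\lambda$
\begin{equation}\label{refl}
(w-w_\lambda)(t,\theta)=\int_{\Sigma_\lambda}\big[J(t-s,\theta,\omega)-J(2\lambda-t-s,\theta,\omega)\big](f-f_\lambda)(s,\omega)\,ds\,d\omega .
\end{equation}
The bracket is positive, because $|t-s|<2\lambda-t-s$. Moreover $k\le k_+\le k_\lambda$ in $\Sigma_\lambda$, so
\begin{equation}\label{lin}
f-f_\lambda\le k_+(w^\tau-w_\lambda^\tau)\le V(w-w_\lambda)_+\quad\text{in }\Sigma_\lambda .
\end{equation}

\noindent{\it Step 1. If $C_0\|V\|_{L^q(D_\lambda)}<1$, then $D_\lambda=\emptyset$.}

The number $m=\sup_{\Sigma_\lambda}(w-w_\lambda)_+$ is finite, as $w$ is bounded in $\Sigma_\lambda$. By \eqref{refl}, \eqref{lin} and \eqref{holder}, $m\le C_0\|V\|_{L^q(D_\lambda)}\,m$. Hence $m=0$.

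\medskip
\noindent{\it Step 2. If $D_\lambda=\emptyset$, then $w<w_\lambda$ in $\Sigma_\lambda$.}

By \eqref{lin}, $f\le f_\lambda$ in $\Sigma_\lambda$. If $w=w_\lambda$ at one point of $\Sigma_\lambda$, then \eqref{refl} forces $f\equiv f_\lambda$ and $w\equiv w_\lambda$. As $f\ge0$ for $t\ge\lambda$, we get $f\ge0$ everywhere. Since $w=Tf\not\equiv0$, it follows that $w>0$. Therefore $k\equiv k_\lambda\ge0$. So $k$ is both nondecreasing in $t$ and even about $\lambda$, which makes it independent of $t$. This contradicts our assumption.

\medskip
\noindent{\it Step 3. $D_\lambda=\emptyset$ for all $\lambda>t_0$.}

The set $\Lambda=\{\lambda>t_0:D_\lambda=\emptyset\}$ is nonempty by Step 1, and closed in $(t_0,\infty)$ by continuity. Let $\lambda\in\Lambda$. By Step 2, each point with $t\ne\lambda$ lies outside $D_{\lambda'}$ for all $\lambda'$ close enough to $\lambda$. By dominated convergence, $\|V\|_{L^q(D_{\lambda'})}\to0$ as $\lambda'\to\lambda$. So $\Lambda$ is open by Step 1, and $\Lambda=(t_0,\infty)$.

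Finally, for $t_0<t_1<t_2$, Step 2 with $\lambda=(t_1+t_2)/2$ gives $w(t_1,\theta)<w(t_2,\theta)$.
\end{proof}

\section{\texorpdfstring{Liouville theorem for monotone $Q$-curvature}{Liouville theorem for monotone Q-curvature}}\label{S4}

Let $\bar J(\theta,\omega)=\int_\R J(s,\theta,\omega)\,ds$, which is finite for $\theta\ne\omega$. Since $0\le|\theta-\omega|\le2$, we have
\[
J_-(s):=c_{n,\sigma}\Big(2\cosh\frac s2\Big)^{-2a}\le J(s,\theta,\omega)\le c_{n,\sigma}\Big|2\sinh\frac s2\Big|^{-2a}=:J_+(s).
\]
We first check that averaging against $J$ hardly lowers a wide cosine bump.

\begin{lemma}\label{lem:cos}
For every $\delta\in(0,1)$ there is a continuous, compactly supported $\psi:\R\to[0,1]$ with $\psi(0)=1$ such that
\begin{equation}\label{bump}
\int_\R J(s,\theta,\omega)\,\psi(t-s)\,ds\ge(1-\delta)\,\psi(t)\,\bar J(\theta,\omega)\quad\text{for all $t\in\R$ and $\theta\ne\omega$.}
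\end{equation}
\end{lemma}

\begin{proof}
Choose $L$ with $\int_{|s|>L}J_+\le\frac\delta2\int_\R J_-$. Then $\int_{-L}^LJ\,ds\ge(1-\frac\delta2)\bar J$ for all $\theta\ne\omega$. Let $\psi(t)=\cos\varepsilon t$ for $|t|\le\frac\pi{2\varepsilon}$ and $\psi(t)=0$ otherwise, with $\varepsilon>0$ so small that $\psi\ge1-\frac\delta2$ on $[-L,L]$. We have
\[
\psi(t+s)+\psi(t-s)\ge2\psi(t)\psi(s)\quad\text{for all }t,s\in\R .
\]
Indeed, if the right-hand side is nonzero, then $|t\pm s|\le\pi/\varepsilon$, so $\psi(t\pm s)\ge\cos\varepsilon(t\pm s)$ and the addition formula applies. As $J$ is even in $s$, the left-hand side of \eqref{bump} is at least $\psi(t)\int_\R J\psi(s)\,ds\ge(1-\frac\delta2)^2\psi(t)\bar J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $u\not\equiv0$. By Proposition \ref{prop:rep} with $\alpha=0$, $w$ solves \eqref{cyl}. Since $u$ is continuous at the origin, $w=O(e^{at})$ as $t\to-\infty$. Also, $k$ is not a function of $\theta$ alone, for otherwise $K\equiv K(0)$. By Lemma \ref{lem:mono} with $t_0=-\infty$, $w$ is strictly increasing in $t$, and in particular positive. Thus $f=kw^\tau$ is nondecreasing in $t$, and we may define
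\[
W(\theta)=\lim_{t\to\infty}w(t,\theta),\qquad F(\theta)=\lim_{t\to\infty}f(t,\theta),
\]
with values in $(0,\infty]$.

\medskip
\noindent{\it Step 1. The limit equation.}

Let $\bar w(t)$ be the mean of $w(t,\cdot)$ over $\Sp$. For large $t$, $k$ is bounded below by a positive constant. Keeping only $s<0$ in \eqref{cyl} and using Jensen's inequality, we get for such $t$
\[
\bar w(t)\ge\int_{-\infty}^0J_-(s)\,ds\int_{\Sp}f(t,\omega)\,d\omega\ge c\,\bar w(t)^\tau .
\]
So $\bar w$ is bounded, $W$ is integrable, and $E=\{W<\infty\}$ has full measure in $\Sp$. Monotone convergence in \eqref{cyl} and the monotonicity of $k$ give, respectively,
\begin{equation}\label{limit}
W(\theta)=\int_{\Sp}\bar J(\theta,\omega)F(\omega)\,d\omega,\qquad f\le\Big(\frac wW\Big)^\tau F\quad\text{on }\R\times E .
\end{equation}

\noindent{\it Step 2. Comparison with the cosine.}

Fix $\theta_0\in E$ and let $b=1-w(0,\theta_0)/W(\theta_0)\in(0,1)$. By convexity,
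\begin{equation}\label{chord}
(1-z)^\tau\le1-\kappa z\quad\text{for }0\le z\le b,\qquad\text{where }\kappa=\frac{1-(1-b)^\tau}{b}>1 .
\end{equation}
Choose $\delta\in(0,1)$ with $\kappa(1-\delta)>1$, and take $\psi$ from Lemma \ref{lem:cos}. Let $\mu$ be the largest number such that
\begin{equation}\label{max}
w(t,\theta)\le\big(1-\mu\psi(t)\big)W(\theta)\quad\text{on }\R\times E .
\end{equation}
Evaluating at $(0,\theta_0)$ shows that $\mu\le b$. Moreover $\mu>0$, because
\[
\frac{w(t,\theta)}{W(\theta)}\le\frac{w(t,\theta)}{w(t+1,\theta)}<1
\]
and the middle term is continuous on the compact set $\operatorname{supp}\psi\times\Sp$.

By \eqref{limit}, \eqref{max} and \eqref{chord}, $f\le(1-\kappa\mu\psi)F$ on $\R\times E$. We insert this in \eqref{cyl} and use \eqref{bump} and \eqref{limit}. For $\theta\in E$,
\begin{align*}
w(t,\theta)&\le\int_{\Sp}F(\omega)\int_\R J(s,\theta,\omega)\big(1-\kappa\mu\psi(t-s)\big)\,ds\,d\omega\\
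&\le\big(1-\kappa(1-\delta)\mu\,\psi(t)\big)W(\theta).
\end{align*}
Thus \eqref{max} holds with $\kappa(1-\delta)\mu>\mu$ in place of $\mu$, contradicting the maximality of $\mu$.
\end{proof}

\section{\texorpdfstring{Liouville theorem for sign-changing $Q$-curvature}{Liouville theorem for sign-changing Q-curvature}}\label{S5}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Suppose that $u\not\equiv0$. By Proposition \ref{prop:rep} and the sign of $K$,
\[
u(x)\le\int_{B_1}\Gamma(x-y)K(y)u^\tau(y)\,dy\le C|x|^{-2a}\quad\text{for }|x|\ge2 .
\]
Together with the continuity of $u$, this gives $w=O(e^{-a|t|})$. Since $J$ is even, $\tilde w(t,\theta)=w(-t,\theta)$ solves \eqref{cyl} with the coefficient $\tilde k(t,\theta)=K(e^{-t}\theta)$. This coefficient is nonpositive for $t\le0$, negative near $t=-\infty$, and nonnegative and nondecreasing for $t>0$. By Lemma \ref{lem:mono} with $t_0=0$, the nonnegative function $\tilde w$ is strictly increasing in $t>0$. This is impossible, since $\tilde w\to0$ as $t\to\infty$.
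\end{proof}

\end{document}
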